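# A Singular Weighted Orbifold with the Spectrum of a Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed connected orbifold with singular points, together with a real analytic metric and positive density, whose weighted Laplacian has the same spectrum as the ordinary Laplacian of a homogeneous metric on $S^3\times T^2$. Hence the invariant spectrum of an isometric circle action with finite isotropy groups does not determine whether the action is free. This answers the question of Adelstein and Sandoval whether a singular orbit space can be isospectral to a manifold. It also settles the orbifold–manifold problem for weighted Laplacians and for Schrödinger operators. The case of constant density remains open.

The proof rests on an identity between an indefinite and a definite ternary theta series. The eigenfunctions of a three-dimensional orbifold are indexed by lattice points in the cone over a quadrilateral, and we choose the metric so that this quadrilateral tiles the hyperbolic plane.

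**Contents.** 1 Introduction · 2 The Singular Factor · 3 The Isospectral Pair · 4 Variants of the Main Result · A The Theta Identity

## 1 Introduction

A Riemannian orbifold is locally the quotient of a Riemannian manifold by a finite group of isometries, and its *singular points* are the points with non-trivial isotropy. The *orbifold–manifold problem* asks whether the spectrum of the Laplacian on functions reveals if a closed connected orbifold has singular points.

The problem has a version for quotients by compact Lie groups. If such a group $G$ acts isometrically on a closed Riemannian manifold $N$, the spectrum of the orbit space $N/G$ is defined as the spectrum of the Laplacian on $G$-invariant functions. When all isotropy groups are finite, $N/G$ is an orbifold and this operator is a *weighted Laplacian*, with weight given by the volume of the principal orbits. Adelstein and Sandoval [1, Section 1] ask whether a singular orbit space can be isospectral to one that is a manifold.

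Several obstructions are known in the unweighted case. A singular orbifold and a manifold are not isospectral if they have a common finite Riemannian cover [10], or merely isospectral finite covers [19]. An orbifold that is not locally orientable is never isospectral to a manifold [6, 14]. The spectra on functions and on $1$-forms together detect singular sets of codimension at most three [9].

In the other direction, isospectral orbifolds can have different isotropy groups [16] and different maximal isotropy orders [15]. An orbit space that is an orbifold can be isospectral to one that is not [1], and Tadman [20] extends this method to metric measure spaces. In these examples both spaces are singular. Spectra of manifolds can be approximated by spectra of singular orbifolds [7], and exact coincidences occur for forms of middle degree [10] and for the Steklov problem [2]. We know of no earlier example in which a closed connected singular orbifold and a manifold are isospectral for scalar operators of Laplace type.

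This paper gives such an example. The manifold carries its ordinary Laplacian, and the orbifold carries a weighted one.

### 1.1 Results

Let $K_1,K_2$ be the vector fields on $S^3\subseteq\mathbb C^2$ that generate the rotations $z_j\mapsto e^{is}z_j$, and let $g_0$ be the round metric. Define a metric $g$ through its dual, and a weight $\phi$, by
$$
g^*=g_0^*-\tfrac34K_1^{\otimes2}-\tfrac3{16}(K_1+2K_2)^{\otimes 2},\qquad
\phi=\tfrac14\sqrt{4+6|z_1|^2-9|z_1|^4}.
$$
Both descend to the orbifold $\mathcal O=S^3/\mu_8$, where an eighth root of unity $\zeta$ acts by $(z_1,z_2)\mapsto(\zeta z_1,\zeta^2z_2)$. Its singular set is a circle with isotropy of order two.

Write $S^n(\frac12)$ for the round sphere of radius $\frac12$. Let $B^3$ be the Berger sphere with dual metric $2\big(g_0^*+(K_1+K_2)^{\otimes2}\big)$, and let $T$ be the flat torus $\mathbb R^2/\frac{\pi}{\sqrt3}\mathbb Z^2$.

**Theorem.** *The singular weighted orbifold $\mathcal O\times S^2(\frac12)$ is isospectral to the Riemannian manifold $B^3\times T$.*

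We prove this as Theorem 3.3. Products give examples in every dimension $n\ge5$, and examples with arbitrarily large isotropy groups.

**Corollary.** *There are two closed connected Riemannian $6$-manifolds with effective isometric circle actions that have the same invariant spectrum, such that one action is free and the other has finite isotropy groups but is not free.*

This is Corollary 4.1, and it answers the question of Adelstein and Sandoval. Section 4 also treats Riemannian foliations, Schrödinger operators, and orbit spaces that are not orbifolds.

The weight $\phi$ is not constant, and we do not know how to remove it. The orbifold–manifold problem for the unweighted Laplacian is therefore not settled here.

### 1.2 Organization of the Paper

Section 2 is devoted to $\mathcal O$. After fixing conventions in Subsection 2.1, we check in Subsection 2.2 that $g$ is a metric. In Subsection 2.3, we express the eigenvalues as values of the form $a^2-3b^2-12c^2$ on a cone and deduce a product formula for the heat trace.

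One factor of this product is the heat trace of $T$. Section 3 identifies the other as the ratio of the heat traces of $B^3$ and $S^2(\frac12)$, which proves the theorem. Section 4 contains the variants mentioned above.

The product formula depends on Theorem A.1, whose proof occupies the appendix. The modularity argument there is the theta integral of Siegel [18], with the kernel of Kudla and Millson [11]. Theta series of general polygons, which need not be modular, are studied by Funke and Kudla [8].

## 2 The Singular Factor

All orbifolds and manifolds are closed and connected, orbifolds are effective, and Laplacians are non-negative.

### 2.1 A Reminder on Weighted Orbifolds

**Definition 2.1.** A *weighted orbifold* is a Riemannian orbifold $(X,g)$ with a smooth positive function $\phi$. Its *Laplacian* is
$$
\Delta_\phi f=-\phi^{-1}\operatorname{div}(\phi\operatorname{grad}f),
$$
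the operator associated with the form $\int|df|_g^2\,\phi\,dv_g$ on $L^2(\phi\,dv_g)$. Its *heat trace* is $Z_X(t)=\sum e^{-t\lambda}$, where $\lambda$ runs through the eigenvalues with multiplicity.

A Riemannian manifold is regarded as a weighted orbifold with $\phi=1$. Two weighted orbifolds are isospectral exactly when their heat traces agree. For the product metric and product weight, we have $Z_{X\times X'}=Z_XZ_{X'}$.

Our orbifolds are quotients of manifolds by finite groups, so their functions are simply the invariant functions on the covering manifold.

### 2.2 The Orbifold $\mathcal O$

Consider the quadratic form
$$
h(k_1,k_2)=\tfrac34k_1^2+\tfrac3{16}(k_1+2k_2)^2 .
$$
It is convex, with $h(\pm1,0)=\frac{15}{16}$ and $h(0,\pm1)=\frac34$. Its maximum on the square $|k_1|+|k_2|\le1$ is attained at a vertex, so
$$
h(k_1,k_2)\le\tfrac{15}{16}\big(|k_1|+|k_2|\big)^2. \tag{1}
$$

**Lemma 2.2.** *The form $g^*(\xi,\xi)=|\xi|_{g_0}^2-h\big(\xi(K_1),\xi(K_2)\big)$ on $T^*S^3$ is positive definite. The dual metric $g$ and the function $\phi$ from Subsection 1.1 satisfy $\phi\,dv_g=dv_{g_0}$.*

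*Proof.* With respect to $g_0$, the fields $K_1,K_2$ are orthogonal and have lengths $|z_1|,|z_2|$. The Cauchy–Schwarz inequality gives $|\xi(K_1)|+|\xi(K_2)|\le|\xi|_{g_0}$. By (1), we obtain $g^*\ge\frac1{16}g_0^*$.

Put $x=|z_1|^2$. The square of $dv_{g_0}/dv_g$ is
$$
\frac{\det g^*}{\det g_0^*}
=\det\left(I-\begin{pmatrix}15/16&3/8\\3/8&3/4\end{pmatrix}\begin{pmatrix}x&0\\0&1-x\end{pmatrix}\right)
=\frac{4+6x-9x^2}{16}=\phi^2. \qquad\square
$$

In particular, $g$ and $\phi$ are real analytic and $\phi$ is positive. Both are invariant under the torus generated by $K_1$ and $K_2$, which contains $\mu_8$.

**Definition 2.3.** The weighted orbifold $\mathcal O$ is the quotient of $(S^3,g,\phi)$ by the action $\zeta\cdot(z_1,z_2)=(\zeta z_1,\zeta^2z_2)$ of $\mu_8$.

This action preserves the orientation and is free where $z_1\neq0$. Along the circle $z_1=0$, the isotropy group is $\{\pm1\}$, and $-1$ acts on the normal plane as a half-turn. Thus $\mathcal O$ is oriented, and its singular set is a circle.

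### 2.3 The Spectrum of $\mathcal O$

**Definition 2.4.** For $x=(a,b,c)\in\mathbb R^3$, set $Q(x)=a^2-3b^2-12c^2$. Let $C$ be the open cone
$$
C=\{a>2|b|+|4c-b|\}=\{a>|b+4c|\ \text{ and }\ a>|3b-4c|\}.
$$
A vector $x\in\mathbb Z^3$ is *odd* if $Q(x)$ is odd, or equivalently if $a+b$ is odd.

**Proposition 2.5.** *The eigenvalues of $\mathcal O$, with multiplicity, are the numbers $Q(x)-1$, where $x$ runs through the odd vectors in $C$.*

*Proof.* By Lemma 2.2, the Laplacian of $(S^3,g,\phi)$ belongs to the form $\int g^*(df,df)\,dv_{g_0}$ on $L^2(dv_{g_0})$. The fields $K_j$ preserve $dv_{g_0}$, so
$$
\Delta_\phi=\Delta_{g_0}+\tfrac34K_1^2+\tfrac3{16}(K_1+2K_2)^2 .
$$

Say that a function $f$ has *type* $(k_1,k_2)\in\mathbb Z^2$ if $K_jf=ik_jf$ for $j=1,2$. A non-zero homogeneous polynomial of this type in $z_1,\bar z_1,z_2,\bar z_2$ has degree $\ell=|k_1|+|k_2|+2m$ for some integer $m\ge0$. Such polynomials of degree $\ell$ form a space of dimension $m+1$. The harmonic ones therefore form a space of dimension $(m+1)-m=1$. These lines together span a dense subspace of $L^2(S^3)$, and $\Delta_\phi$ acts on them by
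$$
\ell(\ell+2)-h(k_1,k_2).
$$

A line consists of $\mu_8$-invariant functions exactly when $8$ divides $k_1+2k_2$. In that case, we can write
$$
\ell=a-1,\qquad k_1=2b,\qquad k_2=4c-b
$$
with unique integers $a,b,c$. The conditions $\ell\ge|k_1|+|k_2|$ and $\ell\equiv k_1+k_2\pmod 2$ say that $x=(a,b,c)$ is an odd vector in $C$. Finally, $h(2b,4c-b)=3b^2+12c^2$, so the eigenvalue is $Q(x)-1$. $\square$

**Definition 2.6.** For $n\ge2$ and $k\geq 0$, put $w_k=\binom{k+n-2}{n-2}$ and
$$
Y_n(t)=\sum_{k\ge0}w_k\,e^{-4k(k+n-1)t}.
$$

**Proposition 2.7.** *We have $Z_{\mathcal O}=Y_2\cdot Z_T$.*

*Proof.* By Proposition 2.5 and Theorem A.1 with $q=e^{-t}$,
$$
Z_{\mathcal O}(t)=\sum_{k\ge0}e^{-((2k+1)^2-1)t}\cdot\sum_{b,c\in\mathbb Z}e^{-12(b^2+c^2)t}.
$$
The first factor is $Y_2(t)$, and the second is $Z_T(t)$. $\square$

## 3 The Isospectral Pair

It remains to account for the factor $Y_2$. We treat all $Y_n$ at once, since $Y_6$ is needed in Subsection 4.3.

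### 3.1 A Reminder on Berger Spheres

**Definition 3.1.** For $n\ge2$, let $K$ be the unit Hopf field on the round unit sphere $(S^{2n-1},g_0)$. The Berger sphere $B^{2n-1}$ is this sphere with the dual metric $2(g_0^*+K^{\otimes2})$.

The spectra of Berger spheres are classical, see for instance [21]. The next lemma only rearranges them.

**Lemma 3.2.** *We have $Z_{B^{2n-1}}=Y_n\cdot Z_{S^n(1/2)}$.*

*Proof.* As $K$ has constant length, the volume form of $B^{2n-1}$ is a constant multiple of the round one. The Laplacian is therefore $2(\Delta_{g_0}-K^2)$. It acts on harmonic polynomials of bidegree $(k,l)$ by
$$
2(k+l)(k+l+2n-2)+2(k-l)^2=\lambda_k+\lambda_l,\qquad \lambda_k:=4k(k+n-1).
$$
These polynomials form a space of dimension
$$
\frac{k+l+n-1}{n-1}\,w_kw_l=\tfrac12(d_kw_l+w_kd_l),\qquad d_k:=\frac{2k+n-1}{n-1}\,w_k .
$$
By symmetry in $k$ and $l$, the heat trace is $\sum_k w_ke^{-t\lambda_k}\cdot\sum_l d_le^{-t\lambda_l}$. The eigenvalues of $S^n(\frac12)$ are the $\lambda_l$, with multiplicities $d_l$. $\square$

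### 3.2 Comparison of the Heat Traces

**Theorem 3.3.** *The weighted orbifold $X=\mathcal O\times S^2(\frac12)$, whose singular set is $S^1\times S^2$, is isospectral to the Riemannian manifold $M=B^3\times T$.*

*Proof.* Proposition 2.7 and Lemma 3.2 give
$$
Z_X=Y_2\cdot Z_T\cdot Z_{S^2(1/2)}=Z_{B^3}\cdot Z_T=Z_M.\qquad\square
$$

**Corollary 3.4.** *Let $r\ge1$ and $n\ge5r$. There is a homogeneous Riemannian $n$-manifold which, for each $1\le j\le r$, is isospectral to an oriented real analytic weighted orbifold with maximal isotropy group $(\mathbb Z/2)^j$.*

*Proof.* Compare $M^r\times(S^1)^{n-5r}$ with $X^j\times M^{r-j}\times(S^1)^{n-5r}$. $\square$

**Remark 3.5.** Weyl's law provides an independent check. The function $|z_1|^2$ is uniformly distributed on the round $S^3$, so Lemma 2.2 gives
$$
\operatorname{vol}(\mathcal O,g)=\frac{2\pi^2}{8}\int_0^1\frac{4\,dx}{\sqrt{5-(3x-1)^2}}
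=\frac{\pi^2}{3}\Big(\arcsin\tfrac2{\sqrt5}+\arcsin\tfrac1{\sqrt5}\Big)=\frac{\pi^3}6 .
$$
Hence $\operatorname{vol}X=\pi^4/6$, which agrees with $\operatorname{vol}M=\frac{\pi^2}2\cdot\frac{\pi^2}3$.

## 4 Variants of the Main Result

### 4.1 Orbit Spaces and Foliations

**Corollary 4.1.** *There is a Riemannian $6$-manifold $N$ with an effective isometric circle action such that*

1. *all isotropy groups have order at most two, and the action is not free,*
2. *the orbit space is the singular Riemannian orbifold underlying $X$,*
3. *the invariant spectrum equals that of the free circle action on $M\times S^1$.*

*Proof.* Equip $S^3\times S^1$ with the warped metric $g+\phi^2d\alpha^2$. The group $\mu_8$ acts freely and isometrically by
$$
(z_1,z_2,e^{i\alpha})\mapsto(\zeta z_1,\zeta^2z_2,\zeta e^{i\alpha}).
$$
Let $P$ be the quotient manifold, and put $N=P\times S^2(\frac12)$. Translation in $\alpha$ defines an isometric circle action on $P$. The isotropy group of the class of $(z_1,z_2,e^{i\alpha})$ is the stabilizer of $(z_1,z_2)$ in $\mu_8$. This proves (1) and (2).

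The volume form of the warped metric is $\phi\,dv_g\,d\alpha$. Its Laplacian therefore acts as $\Delta_\phi$ on functions that do not depend on $\alpha$. So the invariant spectrum of $N$ is the spectrum of $X$, and (3) follows from Theorem 3.3. $\square$

**Remark 4.2.** The orbits of these two actions form Riemannian foliations whose basic functions are the invariant functions. Thus the basic spectrum on functions does not determine whether a Riemannian foliation by circles has leaves with non-trivial holonomy.

### 4.2 Schrödinger Operators

**Corollary 4.3.** *There is a real analytic function $V$ on the singular Riemannian orbifold underlying $X$ such that $\Delta+V$ is isospectral to the Laplacian of $M$. Here $\Delta$ is the unweighted Laplacian.*

*Proof.* Multiplication by $\phi^{1/2}$ is a unitary map $L^2(\phi\,dv)\to L^2(dv)$. It conjugates $\Delta_\phi$ to $\Delta+V$ with $V=-\phi^{-1/2}\Delta(\phi^{1/2})$. $\square$

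### 4.3 Non-Orbifold Singularities

If isotropy groups of positive dimension are allowed, then Lemma 3.2 alone yields singular orbit spaces with the spectrum of a manifold. Unlike $X$, these spaces have boundary. The following one complements [1, Theorem 1.3], where a non-orbifold is isospectral to a singular orbifold.

**Proposition 4.4.** *Let $O(4)$ act by left multiplication on the unit sphere $S^{11}$ in the space of real $4\times3$ matrices, and trivially on $S^6(\frac12)$. The orbit space of $S^{11}\times S^6(\frac12)$ is not a Riemannian orbifold, and it is isospectral to $B^{11}$.*

*Proof.* By classical invariant theory, the invariant polynomials of a $4\times3$ matrix $A$ are freely generated by the six distinct entries of $A^{\mathsf T}A$. The invariant harmonic polynomials therefore have Hilbert series $(1-u^2)^{-5}$. Those of degree $2k$ have eigenvalue $4k(k+5)$ and form a space of dimension $\binom{k+4}4$. So the invariant heat trace of $S^{11}$ is $Y_6$, and Lemma 3.2 gives the isospectrality.

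By [12, Theorem 1.1], an orbit space is a Riemannian orbifold if and only if all slice representations are polar. At a matrix of rank one, the slice representation is the sum of a trivial representation and the representation of $O(3)$ on $\mathbb R^3\oplus\mathbb R^3$.

If the latter were polar, then the normal space $\Sigma$ to the principal orbit through $(e_1,e_2)$ would meet all orbits orthogonally. This space is spanned by $(e_1,0)$, $(0,e_2)$ and $(e_2,e_1)$. However, the vector $(e_2,0)$ is tangent to the orbit at $(e_1,0)\in\Sigma$ and is not orthogonal to $\Sigma$. $\square$

## A The Theta Identity

We keep the notation of Definition 2.4. This appendix proves the following statement.

**Theorem A.1.** *For $|q|<1$,*
$$
\sum_{\substack{x\in C\cap\mathbb Z^3\\ x\text{ odd}}}q^{Q(x)}
=\sum_{k\ge0}q^{(2k+1)^2}\cdot\Big(\sum_{b\in\mathbb Z}q^{12b^2}\Big)^2 .
$$

Denote the left side by $F$ and the right side by $G$. By (1), we have
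$$
Q(a,b,c)\ge a^2/16\quad\text{on }\overline C. \tag{2}
$$
Hence $F$ converges, and its coefficients grow at most polynomially.

Subsection A.1 shows that $F$ counts orbits of a discrete group. From this we deduce in Subsections A.2 and A.3 that $F$ is modular, and Subsection A.4 compares it with $G$.

### A.1 The Quadrilateral

Let $\langle x,x'\rangle=aa'-3bb'-12cc'$. The sheet $\mathbb H=\{Q=1,\ a>0\}$ with the metric $-\langle\cdot,\cdot\rangle$ is the hyperbolic plane. Put
$$
r_\pm=(3,\pm1,\pm1),\qquad s_\pm=(3,\pm3,\mp1),\qquad m_\pm=(3,\pm1,0).
$$
Then $Q(r_\pm)=-6$, $Q(s_\pm)=-30$, $Q(m_\pm)=6$, and
$$
\tfrac13\langle r_\pm,x\rangle=a\mp(b+4c),\qquad
\tfrac13\langle s_\pm,x\rangle=a\mp(3b-4c),\qquad
\tfrac13\langle m_\pm,x\rangle=a\mp b. \tag{3}
$$

By (2) and (3), the set $D=\overline C\cap\mathbb H$ is a compact convex quadrilateral. Its vertices are
$$
u_\pm=\tfrac12(4,0,\pm1),\qquad v_\pm=\tfrac12(8,\pm4,\pm1).
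$$
The side $[u_\pm,v_\pm]$ lies in $r_\pm^\perp$, and the side $[v_\pm,u_\mp]$ lies in $s_\pm^\perp$. Since $v_\pm+u_\mp=2m_\pm$, the midpoint of the latter side is $m_\pm/\sqrt6$.

**Definition A.2.** Let $W$ be the group generated by the four linear maps
$$
\rho_\pm(x)=x+\tfrac13\langle r_\pm,x\rangle r_\pm,\qquad
\sigma_\pm(x)=-x+\tfrac13\langle m_\pm,x\rangle m_\pm .
$$

These maps preserve $Q$ and $\mathbb H$. The map $\rho_\pm$ is the reflection in the side $[u_\pm,v_\pm]$, and $\sigma_\pm$ is the half-turn about the midpoint of $[v_\pm,u_\mp]$. By (3), the group $W$ preserves $\mathbb Z^3$, and hence the set of odd vectors.

We use Poincaré's polygon theorem [13] in the following form. Suppose that the sides of a compact hyperbolic polygon are paired by isometries, each of which moves the polygon to the other side of the paired side. Reflections in sides are allowed. If the angle sum along every vertex cycle is $2\pi/k$ for a positive integer $k$, then the pairings generate a discrete group with the polygon as a fundamental domain.

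**Proposition A.3.**

1. *The group $W$ is discrete, and $D$ is a fundamental domain for its action on $\mathbb H$.*
2. *An odd vector $x$ with $Q(x)>0$ has trivial stabilizer in $W$, and its orbit meets $C\cup(-C)$ exactly once.*

*Proof.* Let $\alpha$ and $\beta$ be the interior angles of $D$ at $v_\pm$ and $u_\pm$, respectively. Then
$$
\cos\alpha=\frac{\langle r_\pm,s_\pm\rangle}{\sqrt{6\cdot30}}=\frac2{\sqrt5},\qquad
\cos\beta=\frac{\langle r_\pm,s_\mp\rangle}{\sqrt{6\cdot30}}=\frac1{\sqrt5}.
$$
Thus $\alpha+\beta=\pi/2$.

Regard the two midpoints as additional vertices. Each of them forms a cycle with angle $\pi$. The remaining cycles are
$$
v_\pm\xrightarrow{\ \sigma_\pm\ }u_\mp\xrightarrow{\ \rho_\mp\ }u_\mp\xrightarrow{\ \sigma_\pm\ }v_\pm\xrightarrow{\ \rho_\pm\ }v_\pm ,
$$
with angle sum $2\alpha+2\beta=\pi$. Poincaré's theorem gives the first claim.

On an odd vector, the linear forms $a\mp(b+4c)$ and $a\mp(3b-4c)$ take odd values. So no odd vector lies on the boundary of $C$ or of $-C$, and the second claim follows from the first. $\square$

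### A.2 A Reminder on Siegel Theta Functions

Let $\tau$ lie in the upper half-plane. Write $y=\operatorname{Im}\tau$, $q=e^{2\pi i\tau}$ and $\theta(\tau)=\sum_{k\in\mathbb Z}q^{k^2}$.

For $A\in\Gamma_0(48)$ with bottom row $(\gamma,\delta)$, put $J=J(A,\tau)=\theta(A\tau)/\theta(\tau)$. By [17, Sections 1 and 2],
$$
J^2=\pm(\gamma\tau+\delta),\qquad
\theta(nA\tau)=\Big(\frac n\delta\Big)\,J\,\theta(n\tau)\quad\text{for every positive divisor }n\text{ of }12. \tag{4}
$$

For $x\in\mathbb R^3$, $z\in\mathbb H$ and a lattice $L\subseteq\mathbb Z^3$, define
$$
\psi(x,z)=\big(8\pi y\langle x,z\rangle^2-1\big)\,e^{-4\pi y(\langle x,z\rangle^2-Q(x))},\qquad
\Theta_L(\tau,z)=\sum_{x\in L}\psi(x,z)\,q^{Q(x)} .
$$
The form $2\langle x,z\rangle^2-Q(x)$ is positive definite in $x$. So the series converges absolutely, and uniformly for $z\in D$.

**Proposition A.4.** *Suppose that $L$ has an orthogonal basis on which $Q$ takes the values $n_1,-n_2,-n_3$, where the $n_i$ are positive divisors of $12$ whose product is a square. Then*
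$$
\Theta_L(A\tau,z)=J^3\,\Theta_L(\tau,z)\qquad\text{for all }A\in\Gamma_0(48),\ z\in\mathbb H .
$$

*Proof.* With the bilinear form $2\langle\cdot,\cdot\rangle$, the lattice $L$ is even, of signature $(1,2)$, and of level dividing $48$. The function $\Theta_L/(4\pi y)$ is the component at the trivial coset of the vector-valued theta function of [3, Section 4]. The polynomial used there is the square of the positive coordinate, which has degree $(2,0)$.

By [3, Theorem 4.1], this vector-valued function transforms with weight $(\frac52,1)$ under the Weil representation of $L$, which does not depend on $z$. In that unitary representation, the elements over $\Gamma_0(48)$ preserve the line of the trivial coset [4, Section 5]. The factor $y$ has weight $(-1,-1)$. It follows that
$$
\Theta_L(A\tau,z)=\varepsilon(A)\,J^3\,\Theta_L(\tau,z),
$$
where $\varepsilon(A)$ depends neither on $\tau$ nor on $z$.

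To compute $\varepsilon(A)$, choose $z$ on the line through the first basis vector. The series then factors as
$$
\Theta_L(\tau,z)=-2y\cdot R\big[\theta(n_1\tau)\big]\cdot\overline{\theta(n_2\tau)\,\theta(n_3\tau)},\qquad R=2i\frac{\partial}{\partial\tau}+\frac1{2y}.
$$
This function is not identically zero, since it tends to $-1$ as $y\to\infty$. The Maass operator $R$ raises the weight from $\frac12$ to $\frac52$, which multiplies the factor of automorphy by $(\gamma\tau+\delta)^2=J^4$. By (4), the product above has the factor of automorphy
$$
\Big(\frac{n_1n_2n_3}{\delta}\Big)\,|J|^{-4}\,J^5\,\overline J^{\,2}=J^3 .
$$
Thus $\varepsilon(A)=1$. $\square$

### A.3 Modularity of $F$

**Proposition A.5.** *We have $F(A\tau)=J^3F(\tau)$ for all $A\in\Gamma_0(48)$.*

*Proof.* The vectors of $\mathbb Z^3$ that are not odd form a sublattice $L_0$. It has the orthogonal basis $(3,1,0)$, $(1,1,0)$, $(0,0,1)$, with values $6,-2,-12$. The standard basis of $\mathbb Z^3$ has values $1,-3,-12$. So Proposition A.4 applies to both lattices, and the function
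$$
\Theta=\Theta_{\mathbb Z^3}-\Theta_{L_0}=\sum_{x\text{ odd}}\psi(x,z)\,q^{Q(x)}
$$
has factor of automorphy $J^3$. It therefore suffices to prove
$$
\int_D\Theta(\tau,z)\,dz=4\pi F(\tau), \tag{5}
$$
where $dz$ is the hyperbolic area element.

The function $\psi$ is invariant under the diagonal action of $W$. By Proposition A.3 and absolute convergence, the left side of (5) unfolds to
$$
\sum_{x}q^{Q(x)}\int_{W_x\backslash\mathbb H}\psi(x,z)\,dz .
$$
Here $x$ runs through representatives of the $W$-orbits of odd vectors, and $W_x$ is the stabilizer. Each integral converges absolutely. As $Q(x)$ is odd, it is not zero.

Suppose that $Q(x)=n>0$. Then $W_x$ is trivial. Use polar coordinates about the point of $\mathbb H$ on the line $\mathbb Rx$, and let $w$ be the hyperbolic cosine of the radius. Then $\langle x,z\rangle^2=nw^2$, and the integral equals
$$
2\pi\int_1^\infty(8\pi ynw^2-1)\,e^{-4\pi yn(w^2-1)}\,dw
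=2\pi\Big[-w\,e^{-4\pi yn(w^2-1)}\Big]_1^\infty=2\pi .
$$

Suppose that $Q(x)=-n<0$. Let $s$ be arc length along the geodesic $x^\perp\cap\mathbb H$, and let $w$ be the hyperbolic sine of the signed distance from it. Then $\langle x,z\rangle=\sqrt n\,w$ and $dz=ds\,dw$. The group $W_x$ preserves $w$ and acts on $s$ by isometries. So it has a fundamental domain of the form $I\times\mathbb R$, where $I$ is an interval. The integral vanishes by Fubini's theorem, because
$$
\int_{-\infty}^\infty(8\pi ynw^2-1)\,e^{-4\pi yn(w^2+1)}\,dw
=\Big[-w\,e^{-4\pi yn(w^2+1)}\Big]_{-\infty}^\infty=0 .
$$

By Proposition A.3, the orbits with $Q(x)>0$ correspond bijectively to the odd vectors in $C\cup(-C)$. Each contributes $2\pi q^{Q(x)}$, which proves (5). $\square$

### A.4 Comparison of Coefficients

**Lemma A.6.** *Both $F$ and $G$ are of the form $q+q^9+O(q^{13})$.*

*Proof.* For $G$, this is immediate. In $F$, the vectors with $b=c=0$ contribute $q+q^9+O(q^{25})$.

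For any other vector $x\in C\cap\mathbb Z^3$, put $\nu=2|b|+|4c-b|$, so that $a\ge\nu+1$. If $\nu\ge5$, then (1) gives
$$
Q(x)\ge(\nu+1)^2-\tfrac{15}{16}\nu^2=\tfrac1{16}\nu^2+2\nu+1>12 .
$$
If $\nu\le4$, then $(b,c)$ is $(\pm1,0)$ or $(0,\pm1)$. In the first case $Q(x)\ge16-3=13$, and in the second $Q(x)\ge25-12=13$. $\square$

*Proof of Theorem A.1.* We have
$$
G(\tau)=\tfrac12\big(\theta(\tau)-\theta(4\tau)\big)\,\theta(12\tau)^2 .
$$
By (4), this function has factor of automorphy $J^3$ on $\Gamma_0(48)$. By Proposition A.5, so does $F$. Hence $H=(F-G)^4$ satisfies $H(A\tau)=(\gamma\tau+\delta)^6H(\tau)$. Its Fourier coefficients grow at most polynomially, so it is a holomorphic modular form of weight $6$ for $\Gamma_0(48)$ by [5, Proposition 1.2.4].

The index of $\Gamma_0(48)$ in $SL_2(\mathbb Z)$ is $96$. By the valence formula, a non-zero form of weight $6$ for this group vanishes at $\infty$ to order at most $6\cdot96/12=48$. Lemma A.6 shows that $H=O(q^{52})$. Therefore $H=0$, and $F=G$. $\square$

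## References

1. I. M. Adelstein and M. R. Sandoval. The $G$-invariant spectrum and non-orbifold singularities. *Arch. Math.* 109 (2017). arXiv:1607.05593.
2. T. Arias-Marco, E. B. Dryden, C. S. Gordon, A. Hassannezhad, A. Ray, and E. Stanhope. Spectral geometry of the Steklov problem on orbifolds. arXiv:1609.05142.
3. R. E. Borcherds. Automorphic forms with singularities on Grassmannians. *Invent. Math.* 132 (1998).
4. R. E. Borcherds. Reflection groups of Lorentzian lattices. *Duke Math. J.* 104 (2000).
5. F. Diamond and J. Shurman. *A First Course in Modular Forms.* Springer, 2005.
6. E. B. Dryden, C. S. Gordon, S. J. Greenwald, and D. L. Webb. Asymptotic expansion of the heat kernel for orbifolds. *Michigan Math. J.* 56 (2008).
7. C. Farsi, E. Proctor, and C. Seaton. Approximating orbifold spectra using collapsing connected sums. arXiv:1611.07676.
8. J. Funke and S. Kudla. The case of an $N$-gon. arXiv:2109.10979.
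9. K. Gittins, C. Gordon, M. Khalile, I. Membrillo Solis, M. Sandoval, and E. Stanhope. Do the Hodge spectra distinguish orbifolds from manifolds? Part 1. arXiv:2106.07882.
10. C. S. Gordon and J. P. Rossetti. Boundary volume and length spectra of Riemannian manifolds: what the middle degree Hodge spectrum doesn't reveal. *Ann. Inst. Fourier* 53 (2003).
11. S. Kudla and J. Millson. The theta correspondence and harmonic forms I. *Math. Ann.* 274 (1986).
12. A. Lytchak and G. Thorbergsson. Curvature explosion in quotients and applications. *J. Differential Geom.* 85 (2010).
13. B. Maskit. On Poincaré's theorem for fundamental polygons. *Adv. Math.* 7 (1971).
14. S. Richardson and E. Stanhope. You can hear the local orientability of an orbifold. arXiv:1910.03224.
15. J. P. Rossetti, D. Schueth, and M. Weilandt. Isospectral orbifolds with different maximal isotropy orders. *Ann. Global Anal. Geom.* 34 (2008).
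16. N. Shams, E. Stanhope, and D. L. Webb. One cannot hear orbifold isotropy type. *Arch. Math.* 87 (2006).
17. G. Shimura. On modular forms of half integral weight. *Ann. of Math.* 97 (1973).
18. C. L. Siegel. Indefinite quadratische Formen und Funktionentheorie I. *Math. Ann.* 124 (1951).
19. C. J. Sutton. Equivariant isospectrality and Sunada's method. *Arch. Math.* 95 (2010).
20. L. Tadman. The Sunada method on metric measure spaces. arXiv:2608.28562.
21. S. Tanno. The first eigenvalue of the Laplacian on spheres. *Tôhoku Math. J.* 31 (1979).
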